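\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[A Welch Bound for Mixed States]{A Welch Bound for Mixed States and the Trine Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the optimal probability of identifying one of $n$ mixed quantum states, in terms of two-state quantities only. It holds in every dimension, contains the Welch bound and the Chung--Erd\H os inequality, and is saturated exactly by weighted direct sums of tight fusion frames. We deduce the trine conjecture of [M.~Weiner, arXiv:2609.17920]: three quantum states violate the classical union bound by at most $\frac32\sqrt3-2$. The maximum is attained only by the qubit trine tensored with a fixed state. Finally, we determine the largest violation for $n$ states up to an additive constant, and we extend the quadratic dimension witness of Brunner, Navascu\'es and V\'ertesi to entanglement-assisted communication.
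\end{abstract}


\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

Let $\fH$ be a separable complex Hilbert space. For positive trace-class operators $A_1,\ldots,A_n$ on $\fH$, set
\begin{equation}\label{defp}
p(A_1,\ldots,A_n):=\sup\Big\{\sum_{i=1}^n\Tr(A_iN_i)\ :\ N_i\ge0,\ \ \sum_{i=1}^nN_i=I\Big\}.
\end{equation}
If the state $R_i$ is prepared with probability $\pi_i$, then $p(\pi_1R_1,\ldots,\pi_nR_n)$ is the best probability of guessing $i$ from a measurement. For two states, Helstrom's formula \cite{Helstrom} reads
$$
p(R,S)=1+d(R,S),\qquad d(R,S):=\tfrac12\|R-S\|_1.
$$
No such formula is known for three or more states, and one has to estimate $p$ from the pairwise distances $d_{ij}:=d(R_i,R_j)$. For commuting states, the inequality $\sum_ia_i-\max_ia_i\le\sum_{i<j}\min(a_i,a_j)$ for nonnegative numbers gives the union bound
\begin{equation}\label{union}
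n-p(R_1,\ldots,R_n)\le\sum_{i<j}(1-d_{ij}).
\end{equation}
Quantum states need not obey \eqref{union}. The basic example is the \emph{trine} in $\bC^2$,
\begin{equation}\label{trine}
\tau_1=\tfrac12(I+\sigma_z),\qquad\tau_{2,3}=\tfrac12\big(I-\tfrac12\sigma_z\pm\tfrac{\sqrt3}2\sigma_x\big),
\end{equation}
for which $p=2$ and $d_{12}=d_{13}=d_{23}=\frac12\sqrt3$. We denote the largest violation, over all Hilbert spaces and all states, by
\begin{equation}\label{defbeta}
\beta_n:=\sup\Big(n-p(R_1,\ldots,R_n)-\sum_{i<j}(1-d_{ij})\Big).
\end{equation}
In particular $\beta_3=\sup(d_{12}+d_{13}+d_{23}-p)$.

Weiner \cite{Weiner} compared the values that $p$ can take on the subfamilies of a family of states in classical, quantum and general probabilistic theories. For $n=3$, inequality \eqref{union} is the only facet of the classical region which is not valid in every theory. Weiner proved that
$$
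0.598\ldots=\tfrac32\sqrt3-2\ \le\ \beta_3\ \le\ \tfrac14(3\sqrt{15}-9)=0.654\ldots,
$$
and that the trine is optimal among qubit triples and among pure triples. He conjectured that it is optimal without restriction.

The difficulty lies with mixed states in large dimension. For equiprobable pure states, Montanaro \cite{Montanaro} obtained a lower bound on $p$ which implies
\begin{equation}\label{pure}
\sum_{i,j=1}^n|\la\psi_i|\psi_j\ra|^2\ge\frac{n^2}p.
\end{equation}
Since $p\le\dim\fH$, this contains the Welch bound \cite{Welch}. Montanaro's extension to mixed states deteriorates with their purity, while the bound of Barnum and Knill \cite{BK} is linear in the overlaps rather than quadratic. Audenaert and Mosonyi \cite{AM} conjectured that \eqref{union} holds up to a dimension-free factor. After the work of Li \cite{Li}, this was proved by Cheng and Liu \cite{CL}. Such linear bounds are designed for small errors, whereas the trine has error probability $\frac13$.

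Our main result is a nonlinear inequality which can be saturated at large errors. It involves an overlap $\kappa(A,B)$, introduced in Definition \ref{D-kappa}, which satisfies $\kappa(R,S)\le1-d(R,S)^2$ on states. For all weights $x_i\ge0$, we prove (Theorem \ref{T-main}) that
\begin{equation}\label{main}
\Big(\sum_{i=1}^nx_i\Tr A_i\Big)^2\le p(A_1,\ldots,A_n)\sum_{i,j=1}^nx_ix_j\,\kappa(A_i,A_j),
\end{equation}
and we find all cases of equality (Theorem \ref{T-eq}). For arbitrary mixed states, it follows (Theorem \ref{T-Welch}) that
\begin{equation}\label{welch}
\frac1{n^2}\sum_{i,j=1}^nd_{ij}^2\le\frac{p-1}p\,\min(1,p-1).
\end{equation}
This is sharp for each $n$ at each integer value $1\le p\le n$. The two branches of \eqref{welch} meet at $p=2$, and the corner that they form there yields Weiner's conjecture (Theorem \ref{T-trine}):
\begin{equation}\label{conj}
\beta_3=\tfrac32\sqrt3-2.
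\end{equation}
In Section \ref{S-many} we show that $\frac14(n-3)\le\beta_n\le\frac14n$ for all $n\geq2$, and we give an application to dimension witnesses.

The proof of \eqref{main} rests on duality. The optimal dual variable in \eqref{defp} is an operator $Y$ which dominates each $A_i$. We factor the $A_i$ through $Y$, and we test their Gram matrix against the square root of the Gram matrix of the factors. Square roots of Gram matrices have been used in state discrimination since \cite{HJSWW}; see also \cite{Montanaro}. Harmonic-mean overlaps, of which $\kappa$ is an instance, appear in this context in \cite{CL}.

\section{Preliminaries}

We write $\cL^1_+(\fH)$ for the cone of positive trace-class operators and $\cD(\fH)$ for its elements of trace $1$. The Hilbert--Schmidt inner product is $\la E,F\ra_2=\Tr(E^*F)$, with norm $\|\cdot\|_2$. For $Y\in\cL^1_+(\fH)$, the orthogonal projection on $\overline{\Ran Y}$ is denoted by $\Pi_Y$.

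\subsection{Optimal Majorants}

The following duality theorem is due to Holevo \cite{Holevo} and to Yuen, Kennedy and Lax \cite{YKL}. We include a proof valid in infinite dimension.

\begin{Lem}\label{L-dual}
For all $A_1,\ldots,A_n\in\cL^1_+(\fH)$,
$$
p(A_1,\ldots,A_n)=\min\{\Tr Y\ :\ Y\in\cL^1_+(\fH),\ \ Y\ge A_i\text{ for all }i\}.
$$
\end{Lem}

\begin{proof}
If $Y\ge A_i$ for all $i$, then $\sum_i\Tr(A_iN_i)\le\Tr Y$ for every measurement $(N_i)$.

Conversely, the set of measurements is ultraweakly compact, so the supremum in \eqref{defp} is attained at some $(N_i)$. Set $Y:=\sum_iA_iN_i$, so that $\Tr Y=p$. Fix an index $j$, a unit vector $\phi$ and $z\in\bC$ with $\re z>0$. For small $t>0$, the operator $J:=I-tz|\phi\ra\la\phi|$ satisfies
$$
I-J^*J=(2t\re z-t^2|z|^2)|\phi\ra\la\phi|\ge0.
$$
Hence $N_i':=J^*N_iJ+\delta_{ij}(I-J^*J)$ is a measurement, and
$$
p\ge\sum_i\Tr(A_iN'_i)=p-2t\re\big(z\la\phi|(Y-A_j)\phi\ra\big)+O(t^2).
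$$
Thus $\re(z\la\phi|(Y-A_j)\phi\ra)\ge0$ whenever $\re z>0$, which forces $\la\phi|(Y-A_j)\phi\ra$ to be real and nonnegative. As $\phi$ is arbitrary, $Y$ is self-adjoint and $Y\ge A_j$.
\end{proof}

We also need Douglas' factorization \cite{Douglas}, in the following form.

\begin{Lem}\label{L-fact}
Let $0\le A\le Y$ and $X:=A^{1/2}$. There is a contraction $C$ such that
$$
X=C^*Y^{1/2}=Y^{1/2}C,\qquad\Ran C\subset\overline{\Ran Y},\qquad\Ran C^*\subset\overline{\Ran X}.
$$
\end{Lem}

\begin{proof}
Since $\|X\phi\|\le\|Y^{1/2}\phi\|$, the map $Y^{1/2}\phi\mapsto X\phi$ extends to a contraction on $\overline{\Ran Y}$. Let $C^*$ be its extension by $0$ on $\Ker Y$. The identity $X=Y^{1/2}C$ follows by taking adjoints.
\end{proof}

\subsection{The Overlap of Two Positive Operators}

\begin{Def}\label{D-kappa}
For $A,B\in\cL^1_+(\fH)$, we set
$$
\kappa(A,B):=\tfrac12\inf_{V=V^*}\Big(\Tr\big(A(I-V)^2\big)+\Tr\big(B(I+V)^2\big)\Big),
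$$
where $V$ runs through the bounded self-adjoint operators on $\fH$.
\end{Def}

Up to normalization, this is the Bayesian mean square error of Personick \cite{Personick} for a parameter with values $\pm1$. It is symmetric in $A$ and $B$. For diagonal operators with entries $a_k$ and $b_k$, it equals $\sum_k2a_kb_k/(a_k+b_k)$.

\begin{Lem}\label{L-kappa}
Let $A,B\in\cL^1_+(\fH)$.

\noindent
(a) The infimum in Definition \ref{D-kappa} is attained, and $\kappa(A,A)=\Tr A$.

\noindent
(b) One has $\kappa(A,B)\le\Tr(A+B)-\|A-B\|_1$. If $A,B\in\cD(\fH)$, then
$$
\kappa(A,B)\le1-d(A,B)^2.
$$
(c) If $T,T'$ are orthogonal projections commuting with $Y\in\cL^1_+(\fH)$, then
$$
\kappa(YT,YT')\le\Tr(YTT').
$$
\end{Lem}

\begin{proof}
Truncating $V$ to $[-1,1]$ by functional calculus decreases both $(I-V)^2$ and $(I+V)^2$, so we may assume that $\|V\|\le1$. On this weakly compact set, the functional
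$$
V\mapsto\|(I-V)A^{1/2}\|_2^2+\|(I+V)B^{1/2}\|_2^2
$$
is weakly lower semicontinuous, so its infimum is attained. Expanding the squares gives
\begin{equation}\label{expand}
2\kappa(A,B)=\min_{V=V^*}\Big(\Tr\big((A+B)(I+V^2)\big)-2\Tr\big((A-B)V\big)\Big).
\end{equation}
For $A=B$ the minimum is attained at $V=0$. This proves (a).

Let $U$ be a self-adjoint unitary such that $\Tr((A-B)U)=\|A-B\|_1$. The two inequalities in (b) follow from \eqref{expand} with $V=U$ and $V=d(A,B)U$ respectively.

For (c), put $a=\Tr(YT)$, $b=\Tr(YT')$, $c=\Tr(YTT')$ and $V=T-T'$. Then
$$
\Tr(YV^2)=a+b-2c,\qquad\Tr(YTV^2)=a-c,\qquad\Tr(YT'V^2)=b-c.
$$
By \eqref{expand}, $2\kappa(YT,YT')\le(a+b)+(a+b-2c)-2(a+b-2c)=2c$.
\end{proof}

\section{The Overlap Inequality}

\begin{Thm}\label{T-main}
Let $A_1,\ldots,A_n\in\cL^1_+(\fH)$ and $x_1,\ldots,x_n\ge0$. Then
$$
\Big(\sum_{i=1}^nx_i\Tr A_i\Big)^2\le p(A_1,\ldots,A_n)\sum_{i,j=1}^nx_ix_j\,\kappa(A_i,A_j).
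$$
\end{Thm}

Take for $Y$ a discrete probability measure, viewed as a diagonal operator, and for $A_i$ its restrictions to $n$ events. By Lemma \ref{L-kappa} (c), the theorem then gives the inequality of Chung and Erd\H os \cite{CE} for the probability of a union. For pure states it gives \eqref{pure}.

\begin{proof}
Write $p=p(A_1,\ldots,A_n)$ and
$$
\sigma:=\sum_ix_i\Tr A_i,\qquad\Theta:=\sum_{i,j}x_ix_j\,\kappa(A_i,A_j).
$$
We may assume that $\sigma>0$. We shall bound a single trace from below and from above.

\smallskip
\noindent
\textit{Step 1: factoring through the optimal majorant.} By Lemma \ref{L-dual}, there is $Y\ge A_1,\ldots,A_n$ with $\Tr Y=p$. Let $X_i:=A_i^{1/2}$, and let $C_i$ be the contraction associated with $A_i\le Y$ by Lemma \ref{L-fact}. Then
\begin{equation}\label{factors}
X_iX_j=C_i^*YC_j,\qquad A_i=Y^{1/2}T_iY^{1/2},\qquad\text{where }T_i:=C_iC_i^*.
\end{equation}
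Define $C:\fH^n\to\fH$ by $C(\phi_1,\ldots,\phi_n)=\sum_i\sqrt{x_i}\,C_i\phi_i$, and set
$$
S:=CC^*=\sum_ix_iT_i,\qquad L:=(C^*C)^{1/2},\qquad G:=C^*YC.
$$
We regard $L$ and $G$ as $n\times n$ matrices of operators on $\fH$. The operator $G$ is trace-class, and
\begin{equation}\label{blocks}
G_{ij}=\sqrt{x_ix_j}\,X_iX_j,\qquad(L^2)_{ij}=\sqrt{x_ix_j}\,C_i^*C_j,\qquad L_{ij}^*=L_{ji}.
\end{equation}

\smallskip
\noindent
\textit{Step 2: a lower bound for $\Tr(LG)$.} One has $Cf(C^*C)=f(CC^*)C$ for polynomials $f$, and therefore for continuous $f$. Hence $CLC^*=S^{3/2}$. Besides, $\Tr(YS)=\sigma$ by \eqref{factors}. We apply Jensen's inequality to the spectral distribution of $S$ in the state $Y/p$, and obtain
\begin{equation}\label{jensen}
\Tr(LG)=\Tr(YS^{3/2})\ge p\Big(\frac\sigma p\Big)^{3/2}.
\end{equation}

\smallskip
\noindent
\textit{Step 3: splitting the Gram matrix.} For $i<j$, let $V_{ij}$ be a minimizer in the definition of $\kappa(A_i,A_j)$. Put $V_{ji}:=-V_{ij}$, $V_{ii}:=0$, and
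$$
E_{ij}:=(I-V_{ij})X_i,\qquad1\le i,j\le n.
$$
Then $\|E_{ij}\|_2^2+\|E_{ji}\|_2^2=2\kappa(A_i,A_j)$ for all $i,j$, the case $i=j$ being Lemma \ref{L-kappa} (a). Thus
\begin{equation}\label{normE}
\sum_{i,j}x_ix_j\|E_{ij}\|_2^2=\Theta.
\end{equation}
Since $V_{ij}+V_{ji}=0$, we also have
\begin{equation}\label{split}
2X_iX_j=E_{ij}^*X_j+X_iE_{ji}.
\end{equation}
Insert \eqref{split} in $\Tr(LG)=\sum_{i,j}\Tr(L_{ji}G_{ij})$, and exchange $i$ and $j$ in the second of the two resulting sums. Since $L_{ij}X_jE_{ij}$ is the adjoint of $E_{ij}^*X_jL_{ji}$, this gives
\begin{equation}\label{pairing}
\Tr(LG)=\re\sum_{i,j}\big\la\sqrt{x_ix_j}\,E_{ij},\,X_jL_{ji}\big\ra_2.
\end{equation}

\smallskip
\noindent
\textit{Step 4: an upper bound for $\Tr(LG)$.} By \eqref{blocks}, and because each $C_j$ is a contraction,
\begin{equation}\label{normL}
\sum_{i,j}\|X_jL_{ji}\|_2^2=\sum_j\Tr\big(A_j(L^2)_{jj}\big)=\sum_jx_j\Tr(A_jC_j^*C_j)\le\sigma.
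\end{equation}
The Cauchy--Schwarz inequality in \eqref{pairing}, together with \eqref{normE} and \eqref{normL}, shows that
$$
\Tr(LG)\le\Theta^{1/2}\sigma^{1/2}.
$$
Comparing with \eqref{jensen}, we find that $\sigma^3/p\le\Theta\sigma$, that is, $\sigma^2\le p\,\Theta$.
\end{proof}

\section{The Case of Equality}

\begin{Thm}\label{T-eq}
Assume that $x_1,\ldots,x_n>0$ and that the $A_i$ are not all zero. Equality holds in Theorem \ref{T-main} if and only if there exist $Y\in\cL^1_+(\fH)$, $s>0$, and orthogonal projections $T_1,\ldots,T_n$ commuting with $Y$, such that
$$
A_i=YT_i\quad\text{for all }i,\qquad\sum_{i=1}^nx_iT_i=s\,\Pi_Y.
$$
In that case $p(A_1,\ldots,A_n)=\Tr Y$.
\end{Thm}

In other words, on each eigenspace of $Y$ with positive eigenvalue, the $T_i$ form a tight fusion frame with weights $x_i$ and frame constant $s$.

\begin{proof}
We keep the notation of the previous proof. If the $A_i$ have the stated form, then $\sigma=s\Tr Y$, while $p\le\Tr Y$ by Lemma \ref{L-dual} and $\Theta\le s^2\Tr Y$ by Lemma \ref{L-kappa} (c). Hence $p\,\Theta\le\sigma^2$. By Theorem \ref{T-main} equality holds, and this forces $p=\Tr Y$.

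Conversely, assume that $\sigma^2=p\,\Theta$. Then \eqref{jensen}, \eqref{normL} and the Cauchy--Schwarz inequality in \eqref{pairing} are all equalities.

\smallskip
\noindent
\textit{Step 1: the frame condition.} The function $t\mapsto t^{3/2}$ is strictly convex. Equality in \eqref{jensen} therefore implies that $(S-sI)Y^{1/2}=0$, with $s:=\sigma/p$. Since $\Ran C\subset\overline{\Ran Y}$, it follows that $S=s\Pi_Y$. Consequently $(C^*C)^2=sC^*C$, so that
\begin{equation}\label{Leq}
L_{ji}=s^{-1/2}\sqrt{x_ix_j}\,C_j^*C_i.
\end{equation}
Equality in \eqref{normL} gives $C_j^*C_jX_j=X_j$. As $\Ran C_j^*\subset\overline{\Ran X_j}$, the operator $C_j^*C_j$ is the orthogonal projection on $\overline{\Ran X_j}$. Hence $C_j$ is a partial isometry, and $T_j=C_jC_j^*$ is an orthogonal projection.

\smallskip
\noindent
\textit{Step 2: commutation with $Y$.} By \eqref{Leq} and equality in the Cauchy--Schwarz inequality, there is a constant $c>0$ such that $E_{ij}=cX_jC_j^*C_i$ for all $i,j$. For $i=j$ this reads $X_i=cX_i$, so that $c=1$. Thus \eqref{split} becomes
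$$
2X_iX_j=C_i^*C_jA_j+A_iC_i^*C_j.
$$
Multiply by $C_i$ on the left and by $C_j^*$ on the right. Using \eqref{factors}, and in particular $A_i=C_i^*YC_i$, we obtain
$$
2T_iYT_j=T_iT_jYT_j+T_iYT_iT_j.
$$
Next multiply by $x_ix_j$ and sum over $i,j$. Since $S=s\Pi_Y$, we arrive at
$$
sY=\sum_jx_jT_jYT_j.
$$
Therefore
$$
\sum_jx_j\|T_jY-YT_j\|_2^2=2\Tr(SY^2)-2\sum_jx_j\Tr(T_jYT_jY)=0.
$$
Each $T_j$ commutes with $Y$, and $A_j=YT_j$ by \eqref{factors}.
\end{proof}

\section{Applications I: a Welch Bound for Mixed States}

\begin{Thm}\label{T-Welch}
Let $R_1,\ldots,R_n\in\cD(\fH)$, and set $p:=p(R_1,\ldots,R_n)$. For each probability vector $(x_1,\ldots,x_n)$,
$$
\sum_{i,j=1}^nx_ix_j\,d(R_i,R_j)^2\le\frac{p-1}p\,\min(1,p-1).
$$
For $x_i=1/n$ and each integer $D$ with $2\le D\le n$, equality is attained by a family with $p=D$, and by a family with $p=D/(D-1)$.
\end{Thm}

\begin{proof}
Let $M$ denote the left-hand side. Theorem \ref{T-main} and Lemma \ref{L-kappa} (b) give $1\le p(1-M)$, that is,
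\begin{equation}\label{branch1}
M\le1-\frac1p.
\end{equation}
This settles the cases $p\ge2$ and $p=1$.

If $p>1$, let $Y$ be an optimal majorant. We pass to the complementary states (see \cite{Bae})
$$
R_i':=\frac{Y-R_i}{p-1}\in\cD(\fH).
$$
They satisfy $d(R'_i,R'_j)=d(R_i,R_j)/(p-1)$. They are dominated by $Y/(p-1)$, so that $p(R'_1,\ldots,R'_n)\le p/(p-1)$. Applying \eqref{branch1} to this family shows that $M/(p-1)^2\le1/p$, which is the remaining inequality.

As for sharpness, consider the unit vectors
$$
\psi_k:=D^{-1/2}\big(e^{2\pi ikl/n}\big)_{0\le l<D}\in\bC^D,\qquad k=1,\ldots,n,
$$
and the states $R_k:=|\psi_k\ra\la\psi_k|$. Since $\sum_kR_k=\frac nDI$, the operators $\frac DnR_k$ form a measurement, and $p\ge D$. The majorant $I$ shows that $p=D$. Moreover $d(R_k,R_l)^2=1-\Tr(R_kR_l)$, so that $M=1-1/D$.

The states $(I-R_k)/(D-1)$ have $p\le D/(D-1)$ and $M=1/(D(D-1))$. This is the value of the bound at $p=D/(D-1)$. Since the bound is strictly increasing in $p$, they have $p=D/(D-1)$ and saturate it.
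\end{proof}

\noindent
\textbf{Remark.} The quantity $1-d(R,S)^2$ is the right substitute for $|\la\psi|\psi'\ra|^2$ in \eqref{pure}. The squared fidelity $\|R^{1/2}S^{1/2}\|_1^2$ would lead to a false statement. Indeed, for the uniform distributions on the three two-element subsets of $\{1,2,3\}$, the nine squared fidelities add up to $\frac92$, whereas $n^2/p=6$.

\section{Applications II: the Trine Conjecture}

\begin{Thm}\label{T-trine}
Let $R_1,R_2,R_3\in\cD(\fH)$ and let $\frac38\sqrt3\le\alpha\le\frac98\sqrt3$. Then
\begin{equation}\label{corner}
d_{12}+d_{13}+d_{23}-\alpha\,p(R_1,R_2,R_3)\le\tfrac32\sqrt3-2\alpha.
\end{equation}
Equality holds if and only if the $R_i$ are supported in a subspace of $\fH$ which can be unitarily identified with $\bC^2\otimes\fK$ in such a way that
$$
R_i=\tau_i\otimes\omega,\qquad i=1,2,3,
$$
where $\tau_1,\tau_2,\tau_3$ is the trine \eqref{trine} and $\omega\in\cD(\fK)$. In particular, $\beta_3=\frac32\sqrt3-2$.
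\end{Thm}

The last assertion is the case $\alpha=1$, which is allowed since $\frac38\sqrt3<1<\frac98\sqrt3$.

\begin{proof}
\textit{Step 1: the inequality.} By the Cauchy--Schwarz inequality and Theorem \ref{T-Welch} with $x_i=\frac13$,
\begin{equation}\label{chain}
\sum_{i<j}d_{ij}\le\Big(3\sum_{i<j}d_{ij}^2\Big)^{1/2}\le\min\big(F_-(p),F_+(p)\big),
\end{equation}
where
$$
F_-(p):=\sqrt{\tfrac{27}2}\,\Big(\sqrt p-\frac1{\sqrt p}\Big),\qquad F_+(p):=\sqrt{\tfrac{27}2}\,\sqrt{1-\frac1p}.
$$
Both functions are strictly concave on $[1,\infty)$, and
$$
F_-(2)=F_+(2)=\tfrac32\sqrt3,\qquad F_-'(2)=\tfrac98\sqrt3,\qquad F_+'(2)=\tfrac38\sqrt3.
$$
We bound $F_-$ by its tangent at $2$ when $p\le2$, and $F_+$ by its tangent at $2$ when $p\ge2$. In both cases
$$
\min\big(F_-(p),F_+(p)\big)\le\tfrac32\sqrt3+\alpha(p-2),
$$
with strict inequality unless $p=2$. This proves \eqref{corner}.

\smallskip
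\noindent
\textit{Step 2: the maximizers.} Tensoring with a fixed state changes neither $p$ nor the $d_{ij}$. Hence the states $\tau_i\otimes\omega$ saturate \eqref{corner}.

Conversely, equality in \eqref{corner} forces $p=2$ and equality throughout \eqref{chain}. Thus $\sum_{i<j}d_{ij}^2=\frac94$, and Lemma \ref{L-kappa} (b) gives
$$
p\sum_{i,j}\kappa(R_i,R_j)\le2\big(9-\tfrac92\big)=9.
$$
Therefore Theorem \ref{T-main} is saturated with $x_1=x_2=x_3=1$. By Theorem \ref{T-eq}, we have $R_i=YT_i$, where $\Tr Y=2$ and the $T_i$ are projections commuting with $Y$ whose sum is $s\Pi_Y$. Taking the trace of $R_1+R_2+R_3=sY$ shows that $s=\frac32$.

From now on we work on $\overline{\Ran Y}$. The self-adjoint unitaries $U_i:=2T_i-I$ satisfy $U_1+U_2+U_3=0$. Squaring $U_3=-U_1-U_2$ gives $U_1U_2+U_2U_1=-I$. It follows that
$$
Z:=U_1,\qquad X:=\tfrac1{\sqrt3}(U_1+2U_2)
$$
are anticommuting self-adjoint unitaries. Let $\fK:=\Ker(Z-I)$. Since $X$ exchanges the two eigenspaces of $Z$, we can identify $\overline{\Ran Y}$ with $\bC^2\otimes\fK$ so that $Z=\sigma_z\otimes I$ and $X=\sigma_x\otimes I$. Then $U_{2,3}=\frac12(-Z\pm\sqrt3X)$, which means that $T_i=\tau_i\otimes I$. Finally $Y$ commutes with $X$ and $Z$, so $Y=I\otimes\omega$ with $\omega\geq0$. Since $\Tr Y=2$, the operator $\omega$ is a state.
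\end{proof}

\noindent
\textbf{Remark.} Inequality \eqref{corner} is saturated for a whole interval of slopes $\alpha$. The trine is therefore a corner of the set of attainable pairs $(p,\,d_{12}+d_{13}+d_{23})$. We do not determine the whole boundary of this set.

\section{Applications III: Many Hypotheses and Dimension Witnesses}\label{S-many}

\subsection{Many Hypotheses}

\begin{Thm}\label{T-many}
For every $n\ge2$, one has $\frac14(n-3)\le\beta_n\le\frac14n$.
\end{Thm}

\begin{proof}
Since $1-d_{ij}\ge\frac12(1-d_{ij}^2)$, inequality \eqref{branch1} with $x_i=1/n$ gives
$$
\sum_{i<j}(1-d_{ij})\ge\frac14\Big(\frac{n^2}p-n\Big).
$$
Hence
$$
n-p-\sum_{i<j}(1-d_{ij})\le\frac n4+n-p-\frac{n^2}{4p}\le\frac n4.
$$

For $n=2k$, take the pure states given by the standard basis and the Fourier basis of $\bC^k$. They add up to $2I$, so that $p=k$. Put $r:=\sqrt{1-1/k}$. Then $d_{ij}=r$ for the $k^2$ pairs taken from different bases, and $d_{ij}=1$ for the other pairs. Therefore
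\begin{equation}\label{mub}
\sum_{i<j}(1-d_{ij})=k^2(1-r)=\frac k{1+r},
\end{equation}
and
$$
\beta_{2k}\ge k-\frac k{1+r}=\frac k2-\frac1{2(1+r)^2}\ge\frac{2k-2}4.
$$
Adding a state orthogonal to all the others does not change the quantity maximized in \eqref{defbeta}. Hence $\beta_{2k+1}\ge\beta_{2k}$, and the lower bound follows for odd $n$ as well.
\end{proof}

Theorem \ref{T-main} also applies to arbitrary prior probabilities.

\begin{Cor}\label{C-prior}
Let $A_i=\pi_iR_i$, where $R_i\in\cD(\fH)$, $\pi_i>0$ and $\sum_i\pi_i=1$. Let $P:=p(A_1,\ldots,A_n)$ be the optimal success probability, and let
$$
e_{ij}:=\tfrac12\big(\pi_i+\pi_j-\|A_i-A_j\|_1\big)
$$
be the pairwise Helstrom errors. Then
$$
P\ge\sum_{i=1}^n\frac{\pi_i^2}{\pi_i+2\sum_{j\ne i}e_{ij}}\ge\frac1{1+4\sum_{i<j}e_{ij}}.
$$
The constant $4$ cannot be lowered uniformly in $n$.
\end{Cor}

\begin{proof}
Set $r_i:=\sum_j\kappa(A_i,A_j)$ and $x_i:=\pi_i/r_i$. Since $2x_ix_j\le x_i^2+x_j^2$,
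$$
\sum_{i,j}x_ix_j\,\kappa(A_i,A_j)\le\sum_ix_i^2r_i=\sum_ix_i\pi_i.
$$
Theorem \ref{T-main} then gives $P\ge\sum_i\pi_i^2/r_i$. By Lemma \ref{L-kappa} (a) and (b), $r_i\le\pi_i+2\sum_{j\ne i}e_{ij}$. This proves the first inequality, and the second one follows from the Cauchy--Schwarz inequality.

For the two bases used above, with uniform prior, $P=\frac12$. By \eqref{mub}, $4\sum_{i<j}e_{ij}=2/(1+r)$, which tends to $1$ as $k\to\infty$.
\end{proof}

\noindent
\textbf{Remark.} The first bound has the same form as those of de Caen \cite{deCaen} for events and of Montanaro \cite{Montanaro} for pure states. The second one implies $1-P\le4\sum_{i<j}e_{ij}$. This is a bound of the type conjectured in \cite{AM} and proved in \cite{CL}, and we claim no novelty for it. At the error level of the trine, the linear bound only limits the violation of \eqref{union} to $\frac34$, so it does not give \eqref{conj}.

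\subsection{Dimension Witnesses}

Brunner, Navascu\'es and V\'ertesi \cite{BNV} showed that $\sum_{i<j}d_{ij}^2\le\frac12n^2(1-1/D)$ for $n$ states on $\bC^D$, and used this inequality to certify dimension. By Theorem \ref{T-Welch}, the assumption on the dimension can be replaced by the weaker assumption $p\le D$, which is the information constraint of \cite{TZBGB}. This covers protocols with shared entanglement.

\begin{Cor}
A sender and a receiver share an arbitrary entangled state, independent of the sender's input $i\in\{1,\ldots,n\}$. The sender transmits one message, after which the receiver holds the state $R_i$. Then
$$
\sum_{i<j}d(R_i,R_j)^2\le\frac{n^2}2\Big(1-\frac1m\Big),
$$
where $m=D$ for a classical message with $D$ values, and $m=D^2$ for a quantum message of dimension $D$. In both cases the bound is attained when $m$ divides $n$.
\end{Cor}

\begin{proof}
Let $\omega$ be the reduced state of the receiver's share, which does not depend on $i$. In the classical case,
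$$
R_i=\sum_{a=1}^D|a\ra\la a|\otimes\omega_{a|i},\qquad\omega_{a|i}\geq0,\qquad\sum_a\omega_{a|i}=\omega,
$$
so that $R_i\le I_D\otimes\omega$. In the quantum case, the average of the conjugates of $R_i$ by the $D^2$ Weyl unitaries of the message space is $D^{-1}I_D\otimes\omega$. One of these conjugates is $R_i$ itself, so that $R_i\le D\,I_D\otimes\omega$.

In both cases $p\le m$ by Lemma \ref{L-dual}, and \eqref{branch1} gives the inequality. If $m$ divides $n$, equality is obtained by transmitting $i$ modulo $m$, using dense coding in the quantum case.
\end{proof}

\end{document}
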